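\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mechanism}{Mechanism}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cb}{\overline{C}}

\title{Optimal Guarantees for Prior-free Data Acquisition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analyst with an expected budget $B$ buys data from $n$ individuals who arrive in random order. Their private costs are at most $\Cb$ and may be correlated with their data. Chen and Zheng gave a truthful mechanism that needs no prior on the costs and is within a constant factor of the optimal mechanism for known costs, and they asked whether their constants are optimal. We determine the order of the loss caused by not knowing the costs.
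\begin{description}
\item[Unbiased estimators:] We reduce the factor $16$ to $1$ and decrease the additive terms. Under the normalization that adds $1/n$ to the variance, the optimal competitive ratio is $1+\Theta(\min\{1,\sqrt{\Cb/B}\})$. The upper bound holds for all budgets and populations. The lower bound holds for large $n$ and $B\le n\Cb/8$, and extends to arbitrary unbiased estimators.
\item[Confidence intervals:] The same mechanism yields an interval with finite-sample coverage. For budgets proportional to $n$, it reduces the factor $8\sqrt{10}$ to $1$ and the additive term from order $n^{-1/2}$ to order $n^{-2/3}$.
\end{description}
\end{abstract}

\section{Introduction}

Suppose that an analyst wants to estimate a population mean and has to pay people for their records. If she buys only the cheap records, her sample may be unrepresentative. She therefore buys every record with some positive probability, which decreases with the reported cost, and reweights what she collects. Roth and Schoenebeck~\cite{RS} and Chen et al.~\cite{CILSZ} showed how to choose these probabilities when the cost distribution is known.

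Chen and Zheng~\cite{CZ} removed the need for this knowledge, assuming only a random arrival order. Their benchmark is the best allocation rule $A^*$ for the true costs together with one extra cost $\Cb$. Write $V^*$ for its worst-case variance and $H=1/A^*(\Cb)$. Their online estimator has worst-case variance at most
\begin{equation}\label{eq:CZ}
16\left(\Big(1+\frac1n\Big)^2V^*+\frac1n+\frac{H}{n^{3/2}}\right).
\end{equation}
They left open whether the constant can be improved. They also pointed to an obstacle: the optimal rule is defined through virtual costs, which are sensitive to the distribution and hard to estimate. To our knowledge, \eqref{eq:CZ} has remained the best bound. In this paper we give a mechanism with leading constant $1$, and we show that its remaining error has the best possible order.

\subsection{Summary of Our Results and Techniques}

\begin{theorem}[Informal]
There is a truthful, individually rational, budget feasible online mechanism whose unbiased estimator has worst-case variance at most
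\[
V^*+O\Big(\frac{H}{n^{5/3}}\Big),\qquad\text{and also at most}\qquad
V^*+O\Big(\min\Big\{1,\sqrt{\Cb/B}\Big\}\Big)\Big(V^*+\frac1n\Big).
\]
The implied constants are absolute.
\end{theorem}

\begin{theorem}[Informal]
For large $n$ and every $B\le n\Cb/8$, no online mechanism improves either error term by more than a constant factor.
\end{theorem}

\begin{theorem}[Informal]
The same mechanism yields a valid confidence interval whose expected length exceeds the benchmark length of~\cite{CZ} by $O((\Cb/B)^{2/3})$.
\end{theorem}

The analysis does not estimate individual virtual costs. We write an allocation rule as a continuum of posted prices, each of which solves its own pricing problem. A single such problem can have error $t^{-1/2}$ after $t$ samples, but on average over the continuum the error is $t^{-2/3}$. We learn the shape of the rule from half of the past reports and calibrate its scale on the other half, which gives budget feasibility exactly. For the lower bound, we show that the benchmark can exploit sampling noise in the population and an online mechanism cannot.

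\subsection{Other Related Work}

The representation of a survey mechanism by a random posted price appears in~\cite{RS}. From~\cite{CZ} we take regularized virtual costs, the addition of $\Cb$ to the sample, and the idea of spending more in early rounds. Our calibration step and its exchangeability argument are an application of conformal risk control, due to Angelopoulos et al.~\cite{ABFLS}. The exponent $2/3$ is familiar from cube-root asymptotics~\cite{KP} and online isotonic regression~\cite{KKM}. We obtain it with an offset process, in the spirit of~\cite{LRS}. The extension of our lower bound to all unbiased estimators adapts the Godambe--Joshi bound~\cite{GJ}.

Other work treats different objectives. Abernethy et al.~\cite{ACHW} buy data online for regret minimization. Liao et al.~\cite{LSZWH} study surveys with privacy costs and a known cost distribution. Rubinstein and Zhao~\cite{RZ} use random partitioning to approach the best uniform procurement mechanism, for an additive objective with small sellers.

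\subsection{Organization of the Paper}

Section~\ref{sec:model} gives the model and Section~\ref{sec:prelim} describes the benchmark through posted prices. Section~\ref{sec:online} presents the mechanism and the formal theorems, and Section~\ref{sec:disc} lists open questions. The theorems are proved in the appendices.

\section{Model}\label{sec:model}

We use the model of~\cite{CZ} and scale money so that $\Cb=1$. There are $n\ge2$ data holders, with costs and data in $[0,1]$. They arrive in uniformly random order, and $(c_t,z_t)$ belongs to the $t$-th arrival. Put $b=B/n$. We assume $0<b<1$, since for $b\ge1$ the analyst can buy everything.

In round $t$ the analyst uses the history to choose an allocation rule $A^t$ and a payment rule. She buys $z_t$ with probability $A^t(c)$ if the reported cost is $c$. Data cannot be falsified. By Myerson's lemma~\cite{Myerson}, a rule $A$ can be implemented truthfully and with individual rationality exactly when it is non-increasing, and the least expected payment that does so is
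\[
\pi_A(c)=cA(c)+\int_c^1A(y)\,dy .
\]
The function $\pi_A$ is non-increasing in $c$ and linear in $A$. We call a mechanism \emph{admissible} if it is truthful and individually rational, and its expected total payment is at most $B$ on every population.

An estimator is \emph{unbiased} if its mean is $\frac1n\sum_tz_t$ for every fixed arrival sequence. Its \emph{worst-case variance} $\Var^*$ is the maximum of its variance over the data, with the set of costs held fixed. Let $I_t$ indicate a purchase in round $t$. The Horvitz--Thompson estimator $S=\frac1n\sum_t z_tI_t/A^t(c_t)$ is unbiased. If the rules depend only on earlier costs, then its variance is largest when all data equal $1$, and
\begin{equation}\label{eq:var}
\Var^*(S)=\frac1{n^2}\sum_{t=1}^n\E\,w_{A^t}(c_t),\qquad\text{where } w_A=\frac1A-1 .
\end{equation}

\paragraph{The benchmark.} Write $\nu[h]$ for the integral of $h$ against $\nu$. Let $\mu$ be uniform on the multiset $\{c_1,\dots,c_n,1\}$. The benchmark $A^*$ of~\cite{CZ} minimizes $\mu[w_A]$ over non-increasing rules with $\mu[\pi_A]\le b':=B/(n+1)$. We set
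\[
f=\mu[w_{A^*}],\qquad V^*=\frac f{n+1},\qquad q=1+f=\mu[1/A^*],\qquad H=\frac1{A^*(1)} .
\]
Thus $q$ is the average weight used by the benchmark and $H$ is the largest. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide absolute constants.

\section{Preliminaries}\label{sec:prelim}

\subsection{Allocation Rules as Posted Prices}

Let $\ell_x(p,c)=p\,\one[c\le p]+x^2\,\one[c>p]$. This is the loss of a buyer who posts price $p$ and is charged $x^2$ for a refusal. If $A$ is non-increasing, positive and left-continuous with $A(0)=1$, define its \emph{price curve} by $p_A(u)=\max\{c:A(c)\ge u\}$. Then
\[
\pi_A(c)=\int_0^{A(c)}p_A(u)\,du\qquad\text{and}\qquad w_A(c)=\int_{A(c)}^1u^{-2}\,du .
\]
Hence for every $\lambda>0$,
\begin{equation}\label{eq:layer}
\lambda^2w_A(c)+\pi_A(c)=\int_0^1\ell_{\lambda/u}(p_A(u),c)\,du .
\end{equation}

Let $\nu$ be a finitely supported probability measure on $[0,1]$ with $\nu\{1\}>0$. Put $G(x)=\min_p\nu[\ell_x(p,\cdot)]$, and let $p(x)$ be the largest minimizer in $\{0\}\cup\operatorname{supp}\nu$. Raising $x$ favors higher prices, so $p(x)$ is non-decreasing. It is right-continuous and eventually equals $1$. Define
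\[
\theta(c)=\min\{x\ge0:p(x)\ge c\},\qquad A_\lambda(c)=\min\{1,\lambda/\theta(c)\},
\]
with $\lambda/0=\infty$. For an empirical distribution, $\theta^2$ is the regularized virtual cost of~\cite{CZ}. We derive the properties that we need directly.

\begin{lemma}\label{lem:price}
\begin{enumerate}
\item[(i)] We have $p(x)\le G(x)\le\min\{1,x^2\}$ and $G(x)=\nu[\min\{\theta,x\}^2]$. Moreover $\nu[\theta^2]=1$ and $\sqrt{\nu\{1\}}\le1/\theta(1)\le\nu[\theta]\le1$.
\item[(ii)] If a rule $A$ is a function of $\theta$, then $\nu[\pi_A]=\nu[\theta^2A]$.
\item[(iii)] The rule $A_\lambda$ has price curve $u\mapsto p(\lambda/u)$ and minimizes $\nu[\lambda^2w_A+\pi_A]$. Also $\pi_{A_\lambda}(0)\le\int_0^1G(\lambda/u)\,du\le2\lambda\nu[\theta]$.
\item[(iv)] With $\kappa_\nu=\sup_{p<1}(1-p)/\nu(c>p)$, we have $\kappa_\nu\le\theta(1)^2\le1+\kappa_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The prices $1$ and $0$ show that $G(x)\le\min\{1,x^2\}$. A support point above $x^2$ is worse than price $0$, so $p(x)\le x^2$. Then $\ell_x(p(x),\cdot)\ge p(x)$, which gives $p(x)\le G(x)$. As a function of $x^2$, $G$ vanishes at $0$ and has right derivative $\nu(c>p(x))=\nu(\theta>x)$. This gives the formula for $G$, and letting $x\to\infty$ gives $\nu[\theta^2]=1$. The last inequalities follow from this and $\theta\le\theta(1)$.

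(ii) By linearity it suffices to take $A=\one[\theta\le x]=\one[c\le p(x)]$. Then $\nu[\pi_A]=G(x)-x^2\nu(\theta>x)=\nu[\theta^2A]$.

(iii) We have $A_\lambda(c)\ge u$ exactly when $c\le p(\lambda/u)$. Minimality follows from~\eqref{eq:layer}. (Any rule can be put in the form required there, at no loss, by rounding costs up to the support and setting $A(0)=1$.) Finally, $\pi_{A_\lambda}(0)=\int_0^1p(\lambda/u)\,du$ and $\int_0^\infty G(x)x^{-2}dx=2\nu[\theta]$.

(iv) Price $1$ is optimal at $x$ exactly when $1-p\le(x^2-p)\nu(c>p)$ for all $p<1$.
\end{proof}

\subsection{Properties of the Benchmark}

From now on $p(x)$, $G$ and $\theta$ refer to $\mu$. By Lemma~\ref{lem:price} and strict convexity on the support, we may take $A^*=A_{\lambda_*}$, where $\lambda_*<\theta(1)$ solves $\mu[\min\{\theta^2,\lambda_*\theta\}]=b'$. In particular $H=\theta(1)/\lambda_*$. Set
\[
m=\mu[\theta]+\sqrt b,\qquad \delta=\lambda_*^2f=\mu[\theta^2A^*(1-A^*)]\le b .
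\]

\begin{lemma}\label{lem:bench}
We have $1/\lambda_*\le2m/b$, $\;bq/2\le m^2\le4bq$, $\;1\le Bq\le 2n$, and
\[
\max\{q,1/b\}\le H\le4\theta(1)\sqrt{q/b}\lesssim\sqrt{nq/b}.
\]
Each of $\pi_{A^*}$ and $\pi_{(A^*)^2}$ has range of length $O(b)$ and $\mu$-variance $O(b\delta)$.
\end{lemma}

\begin{proof}
Since $b/2\le b'\le\lambda_*\mu[\theta]$, we get $1/\lambda_*\le2\mu[\theta]/b$. Hence $q\le1+\mu[\theta]/\lambda_*\le2m^2/b$. By Cauchy--Schwarz,
\[
\frac1{n+1}\le\mu[\theta]^2\le\mu[\theta^2A^*]\,\mu[1/A^*]=b'q .
\]
This gives $m^2\le4bq$ and $Bq\ge1$. The constant rule $b'$ is feasible, so $q\le2/b$. Also $q\le H$, and $\pi_{A^*}\ge A^*(1)$ gives $1/b\le H$. The upper bound on $H$ follows from $H=\theta(1)/\lambda_*$.

By Lemma~\ref{lem:price}(iii), $\pi_{A^*}(0)\le\delta+b'\le2b$. Moreover
\[
0\le\pi_{A^*}(0)-\pi_{A^*}(c)=\int_{A^*(c)}^1p(\lambda_*/u)\,du\le\lambda_*^2w_{A^*}(c).
\]
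This difference therefore lies in $[0,2b]$ and has mean at most $\delta$, so its second moment is at most $2b\delta$. Since $\pi_A(0)-\pi_A(c)=\int_0^c(A(y)-A(c))\,dy$, squaring the rule at most doubles the difference.
\end{proof}

\section{Online Mechanisms}\label{sec:online}

Reports from odd rounds determine the shape of the rule, and reports from even rounds determine its scale. The first half of the survey borrows some budget, and the second half repays it.

\begin{mechanism}\label{mech}
Use $A^1\equiv b$ in round $1$. In each round $t\ge2$, do the following.
\begin{enumerate}
\item Let $\hat\mu$ be uniform on the multiset $\{c_s:s<t,\ s\text{ odd}\}\cup\{1\}$. Compute its function $\hat\theta$, its rules $\hat A_\lambda$ and their payments $\hat\pi_\lambda$. Put $\hat m_t=\hat\mu[\hat\theta]+\sqrt b$.
\item Put $\beta_t=b(1+g_t)$, where $g_t=\dfrac{(n/t)^{1/4}}{4t\hat m_t^2}$ if $t\le n/2$, and $g_t=0$ otherwise.
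\item Let $\lambda_t$ be the largest $\lambda\in(0,\hat\theta(1)]$ such that
\[
\hat\pi_\lambda(0)+\sum_{s<t,\ s\text{ even}}\hat\pi_\lambda(c_s)\le\lceil t/2\rceil\,\beta_t .
\]
\item Use $A^t=\hat A_{\lambda_t}$ if $t\le n/2$. Otherwise use $A^t=(1-\rho)\hat A_{\lambda_t}$, where $\rho=\frac2n\sum_{2\le s\le n/2}g_s$.
\end{enumerate}
In every round, pay $\pi_{A^t}(c)/A^t(c)$ upon a purchase at reported cost $c$.
\end{mechanism}

Since $\hat\mu\{1\}\ge1/t$, Lemma~\ref{lem:price}(i) gives $t\hat m_t^2\ge1$. Hence $\rho\le\frac23\cdot2^{-3/4}<\frac12$, and all rules are positive.

\subsection{Unbiased Estimator}

\begin{theorem}\label{thm:upper}
Mechanism~\ref{mech} is admissible. There is an absolute constant $K$ such that, on every population, its Horvitz--Thompson estimator satisfies
\begin{equation}\label{eq:master}
\Var^*(S)\le V^*+K\,n^{-5/3}\,(qH/b)^{1/3}.
\end{equation}
Consequently, after increasing $K$,
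\begin{align}
\Var^*(S)&\le V^*+K\,n^{-5/3}H,\label{eq:add}\\
\Var^*(S)&\le V^*+K\min\{1,B^{-1/2}\}\,(V^*+1/n).\label{eq:mult}
\end{align}
\end{theorem}

\paragraph{Discussion:} Once $n$ exceeds an absolute constant, \eqref{eq:add} is smaller than~\eqref{eq:CZ} for every budget and population. Bound~\eqref{eq:mult} has no term in $H$. It gives a constant competitive ratio for $\Var^*+1/n$ at all budgets, and the ratio tends to $1$ as $B\to\infty$. For fixed $b$ the excess variance is $O(n^{-3/2})$, uniformly over populations. The proof is in Appendix~\ref{app:upper}.

\subsection{Optimality of the Online Mechanism}

\begin{theorem}\label{thm:lower}
There are absolute constants $n_0,k_0>0$ with the following property. Let $n\ge n_0$ and $b\le1/8$, and take any admissible mechanism with its Horvitz--Thompson estimator $S$. For each of \eqref{eq:master}, \eqref{eq:add} and \eqref{eq:mult}, there is a population on which the reverse inequality holds with $k_0$ in place of $K$. The same is true for an arbitrary unbiased estimator $S$ if $\Var^*(S)$ is replaced by $4\Var^*(S)$.
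\end{theorem}

\paragraph{Discussion:} The factor $4$ is the right normalization. Applying the Horvitz--Thompson estimator to $z-\frac12$ and adding $\frac12$ divides the worst-case variance by exactly $4$, both for the benchmark and for Mechanism~\ref{mech}. With this centering, the mechanism has the optimal order of error among all admissible mechanisms and all unbiased estimators. The proof is in Appendix~\ref{app:lower}.

\subsection{Confidence Interval}

The interval benchmark of~\cite{CZ} may ignore a cost $c$ with probability $U(c)$. For a multiplier $\alpha$, its value is
\[
L^*=\inf_{A,U}\ \frac{2\alpha}{\sqrt{n+1}}\sqrt{\mu[(1-U)/A]}+\mu[U],
\]
where $A,U$ take values in $[0,1]$, the rule $(1-U)A$ is non-increasing, and $\mu[\pi_{(1-U)A}]\le b'$.

\begin{theorem}\label{thm:CI}
Let $\gamma\in(0,1)$ and $\alpha\ge\sqrt{2\ln(2/(1-\gamma))}$. From the observations of Mechanism~\ref{mech} one can compute an interval that contains the population mean with probability at least $\gamma$, for every arrival sequence. Its worst-case expected length is at most $L^*+K_\alpha B^{-2/3}$, where $K_\alpha$ depends only on $\alpha$.
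\end{theorem}

\paragraph{Discussion:} For fixed $b$ this is $L^*+O(n^{-2/3})$, compared with $8\sqrt{10}\,L^*+2\sqrt{10/n}+o(n^{-1/2})$ in~\cite{CZ}. The proof is in Appendix~\ref{app:CI}.

\section{Discussions}\label{sec:disc}

Our bounds match up to absolute constants in the error term, and we have not tried to make these constants small. In particular, when $B$ is a fixed multiple of $\Cb$, the optimal ratio is a constant strictly larger than $1$ whose value we do not determine. We also do not know whether a constant ratio is possible without the term $1/n$ in~\eqref{eq:mult}, or whether the exponent in Theorem~\ref{thm:CI} is optimal.

\appendix

\section{Concentration Bounds}

Fix a round $t\ge2$. Let $T$ consist of $t$ and the even rounds before it, so that $|T|=\lceil t/2\rceil$. Let $\tilde\mu$ be the empirical distribution of $(c_s)_{s\in T}$. Hats refer to the measure $\hat\mu$ of round $t$.

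For a deterministic $a>0$, we write $O_*(a)$ for a random variable whose $L^r$ norm is at most $K_ra$ for every $r\ge1$, where $K_r$ depends only on $r$. By the inequalities of H\"older and Minkowski, such bounds can be multiplied, added and integrated without any independence.

\subsection{Sampling without Replacement}

\begin{lemma}\label{lem:sample}
Let $\nu\in\{\hat\mu,\tilde\mu\}$.
\begin{enumerate}
\item[(i)] If $h$ has range of length at most $D$ and $\mu$-variance at most $\sigma^2$, then $\nu[h]-\mu[h]=O_*(\sigma/\sqrt t+D/t)$. Also $\|\tilde\mu[h]-\mu[h]\|_2\lesssim\sigma/\sqrt t$.
\item[(ii)] For a fixed nested family of sets $I$ and $0<\eta\le1$, we have $|\nu(I)-\mu(I)|\le\eta\mu(I)+O_*(1/(\eta t))$, with the same error variable for all $I$.
\item[(iii)] There is $Y=O_*(1)$ such that $\mu(c>p)\le Y\hat\mu(c>p)$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each sample is a uniform $k$-subset of the $n$ holders, with $t/3\le k\le(n+1)/2$. Equivalently, it is a uniform $k$-subset of the $n+1$ points defining $\mu$, conditioned on missing the extra point. This event has probability at least $1/2$, so the conditioning costs at most a factor $2$ in any moment. Adding the point $1$ to form $\hat\mu$ changes an average by $O(D/t)$. It therefore suffices to treat an unconditioned $k$-subset.

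For (i), convex functions of the sample sum have no larger expectation without replacement than with replacement~\cite[Theorem 4]{Hoeffding}. Now apply Bernstein's inequality, or the variance formula for the $L^2$ bound.

For (ii), order the points so that each $I$ is an initial segment. First select points independently with probability $s=k/(n+1)$. Let $Z_j$ be the number selected among the first $j$, minus $sj$. The processes $\exp(\pm\eta Z_j-\eta^2sj)$ are supermartingales, so
\[
\Pr\big[\max_j(\pm Z_j-\eta sj)\ge y\big]\le e^{-\eta y}.
\]
Each of these two events is monotone in the selected set, and the size of that set has median $k$. Their probabilities for a uniform $k$-subset are therefore at most $2e^{-\eta y}$. Dividing by $k$ proves (ii).

For (iii), apply (ii) with $\eta=1/2$, and use $\hat\mu(c>p)\ge1/t$ for $p<1$.
\end{proof}

\subsection{Learning the Price Curve}

Define the normalized regret of the learned price on $\tilde\mu$ by
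\[
\xi(x)=x^{-2}\Big(\tilde\mu[\ell_x(\hat p(x),\cdot)]-\min_p\tilde\mu[\ell_x(p,\cdot)]\Big).
\]

\begin{lemma}\label{lem:learn}
For every $X>0$,
\[
\int_0^X\xi(x)\,dx=O_*(X^{1/3}t^{-2/3}),\qquad \int_X^\infty\frac{\xi(x)}x\,dx=O_*(X^{-2/3}t^{-2/3}).
\]
Moreover, $\hat m_t-m=O_*(t^{-1/2})$.
\end{lemma}

\begin{proof}
Fix $x$, write $p_x=p(x)$, and consider prices $0\le p\le\min\{1,x^2\}$. Higher prices are never better than price $0$. Let $F$ be the distribution function of $\mu$. For $\nu\in\{\hat\mu,\tilde\mu\}$, let $\Delta(p)=\nu([0,p])-F(p)$. Put
\[
e(p)=(1-p_x/x^2)F(p_x)-(1-p/x^2)F(p)\ge0,\qquad r(p)=|F(p)-F(p_x)| .
\]
Then $x^{-2}\nu[\ell_x(p,\cdot)-\ell_x(p_x,\cdot)]=e(p)-D_\nu(p)$, where
\[
D_\nu(p)=\Big(1-\frac p{x^2}\Big)\big(\Delta(p)-\Delta(p_x)\big)+\frac{p_x-p}{x^2}\,\Delta(p_x).
\]
Let $\Xi_\nu(x)=\sup_p\big(|D_\nu(p)|-e(p)/2\big)\ge0$. Optimality of $\hat p(x)$ for $\hat\mu$ gives $e(\hat p(x))\le2\Xi_{\hat\mu}(x)$. Hence
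\begin{equation}\label{eq:xi}
\xi(x)\le2\Xi_{\tilde\mu}(x)+\tfrac32e(\hat p(x))\le2\Xi_{\tilde\mu}(x)+3\Xi_{\hat\mu}(x).
\end{equation}

\paragraph{Bounding $\Xi_\nu$.} Let $0<\eta\le1/2$ and $p_\pm=p((1\pm\eta)x)$. Optimality of $p_+$ at $(1+\eta)x$ gives $e(p)\ge\eta(F(p)-F(p_+))$ when $F(p)\ge F(p_+)$. Similarly, $e(p)\ge\eta(F(p_-)-F(p))$ when $F(p)\le F(p_-)$. Therefore
\[
r(p)\le\omega(x)+e(p)/\eta,\qquad\text{where }\omega(x)=F(p_+)-F(p_-)=\mu\big((1-\eta)x<\theta\le(1+\eta)x\big).
\]
The definition of $e$ also gives $x^{-2}|p-p_x|F(p_x)\le e(p)+r(p)$, and $x^{-2}|p-p_x|\le1$. Apply Lemma~\ref{lem:sample}(ii), with $\eta/8$, to the families $(p_x,p]$ and $(p,p_x]$ and to the set $[0,p_x]$. Simultaneously for all $p$,
\[
|D_\nu(p)|\le\frac\eta8\big(2r(p)+e(p)\big)+O_*\Big(\frac1{\eta t}\Big)\le\frac{e(p)}2+\frac{\eta\,\omega(x)}4+O_*\Big(\frac1{\eta t}\Big).
\]

\paragraph{Averaging over $x$.} A given value of $\theta$ contributes to $\omega(x)$ for a set of $x\in[X,2X]$ of length at most $4\eta X$, and only if $\theta>X/2$. Since $\mu[\theta^2]=1$, Markov's inequality gives $\int_X^{2X}\omega\le16\eta/X$. For $X\le\sqrt t$, take $\eta=\frac12(X^2/t)^{1/3}$ to obtain
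\begin{equation}\label{eq:dyadic}
\int_X^{2X}\Xi_\nu(x)\,dx=O_*\Big(\frac{\eta^2}X+\frac X{\eta t}\Big)=O_*(X^{1/3}t^{-2/3}).
\end{equation}
By~\eqref{eq:xi}, the same bound holds for $\xi$. For $x\ge\sqrt t\ge\hat\theta(1)$ we have $\hat p(x)=1$ and $\xi(x)\le x^{-2}$, so the bound for $\xi$ also holds when $X>\sqrt t$. Summing over dyadic intervals proves the first two claims.

\paragraph{Estimating $m$.} We have $2\mu[\theta]=\int_0^\infty G(x)x^{-2}dx$, and likewise for $\hat\mu$. The range $x>\sqrt t$ contributes at most $t^{-1/2}$ to each integral. On the remaining range,
\[
0\le x^{-2}\big(\hat\mu[\ell_x(p_x,\cdot)]-\hat G(x)\big)\le\Xi_{\hat\mu}(x),
\]
and $\int_0^{\sqrt t}\Xi_{\hat\mu}=O_*(t^{-1/2})$ by~\eqref{eq:dyadic}. Hence $2(\hat m_t-m)=\hat\mu[\zeta]-\mu[\zeta]+O_*(t^{-1/2})$, where $\zeta(c)=\int_0^{\sqrt t}\ell_x(p_x,c)x^{-2}dx$. Now $0\le\zeta\le\min\{\sqrt t,\theta+2\}$, so $\mu[\zeta^2]\le9$. Lemma~\ref{lem:sample}(i) completes the proof.
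\end{proof}

Since $t\hat m_t^2\ge1$, the last claim of the lemma gives
\begin{equation}\label{eq:mhat}
\hat m_t=O_*(m+t^{-1/2}),\qquad \frac1{t\hat m_t^2}=O_*\Big(\frac1{1+tm^2}\Big).
\end{equation}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\subsection{Truthfulness and Expected Budget Feasibility}

Each rule is non-increasing, is chosen before the current report, and uses Myerson's payment. So the mechanism is truthful and individually rational.

Fix $t\ge2$. Condition on the costs in the odd rounds before $t$ and on the multiset $\{c_s:s\in T\}$. This fixes $\hat\mu$, $\tilde\mu$ and $\beta_t$, and also $\rho$ if $t>n/2$. Under this conditioning, $c_t$ has law $\tilde\mu$. Let $\lambda^+$ and $\lambda^-$ be the largest values in $(0,\hat\theta(1)]$ that satisfy, respectively,
\[
\tilde\mu[\hat\pi_\lambda]\le\beta_t\qquad\text{and}\qquad\tilde\mu[\hat\pi_\lambda]+\hat\pi_\lambda(0)/|T|\le\beta_t .
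\]
Both are fixed by the conditioning. Since $0\le\hat\pi_\lambda(c_t)\le\hat\pi_\lambda(0)$, we have $\lambda^-\le\lambda_t\le\lambda^+$. Payments increase with $\lambda$, so the conditional mean of $\hat\pi_{\lambda_t}(c_t)$ is at most $\beta_t$. The expected total payment is therefore at most
\[
nb+b\,\E\Big[\sum_{2\le t\le n/2}g_t-\frac n2\rho\Big]=B .
\]

Put $W_t=\tilde\mu[w_{\hat A_{\lambda^-}}]$. The same conditioning, together with $1/(1-\rho)\le1+2\rho$, gives
\begin{equation}\label{eq:round}
\E\,w_{A^t}(c_t)\le\E W_t+2\cdot\one[t>n/2]\,\E[\rho(1+W_t)] .
\end{equation}

\subsection{An Intermediate Allocation Rule}

Set
\[
\Lambda_t=\frac{m+(nt)^{-1/4}}b,\qquad\varepsilon_t=H^{1/3}\Lambda_t^{2/3}t^{-2/3}.
\]
By Lemma~\ref{lem:bench}, $1/\lambda_*\le2\Lambda_t$ and $\Lambda_t\le3/b\le3H$. In particular $\Lambda_t/t\lesssim\varepsilon_t$.

The spending of $A^*$ on $\tilde\mu$ fluctuates around $b$. We correct this with the rules
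\[
A^*_\tau=A^*-\tau A^*(1-A^*),\qquad|\tau|\le1/2 .
\]
They are non-increasing and satisfy $A^*/2\le A^*_\tau\le1$. Using $1/(1-y)\le1+y+2y^2$ for $|y|\le1/2$, we get
\begin{equation}\label{eq:tilt}
w_{A^*_\tau}\le(1+\tau+2\tau^2)\,w_{A^*}\le2w_{A^*},\qquad \pi_{A^*_\tau}=\pi_{A^*}-\tau d,
\end{equation}
where $d=\pi_{A^*}-\pi_{(A^*)^2}$. Lemma~\ref{lem:price}(ii) gives $\mu[d]=\delta$. Since $w_{A^*}\le\min\{H,\theta/\lambda_*\}$,
\begin{equation}\label{eq:w2}
\mu[w_{A^*}^2]\le\min\{Hf,\lambda_*^{-2}\}.
\end{equation}

\begin{lemma}\label{lem:tilt}
There is a random $\tau\in[-1/2,1/2]$ such that $\tilde\mu[\pi_{A^*_\tau}]=b+O_*(b/t)$ and $\E\,\tilde\mu[w_{A^*_\tau}]\le f+O(\varepsilon_t)$.
\end{lemma}

\begin{proof}
Put $\bar\delta=\delta+b/t$ and $\sigma=\sqrt{b/(t\bar\delta)}\le1$, and let $y=(\tilde\mu[\pi_{A^*}]-b)/\bar\delta$. Lemmas~\ref{lem:bench} and~\ref{lem:sample}(i), with $|b-b'|\le b/t$, give
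\[
y=O_*(\sigma),\qquad\tilde\mu[d]-\bar\delta=O_*(\bar\delta\sigma).
\]
Also $\E y\le0$, because $A^*$ pays at most $B$ to the $n$ real holders. Let $\tau$ be the point of $[-1/2,1/2]$ nearest to $y$. Then $|\tau|\le|y|$ and $|\tau-y|\le y^2$. Hence
\[
\tilde\mu[\pi_{A^*_\tau}]-b=\bar\delta(y-\tau)+\tau(\bar\delta-\tilde\mu[d])=O_*(\bar\delta\sigma^2)=O_*(b/t).
\]

By~\eqref{eq:tilt},
\[
\tilde\mu[w_{A^*_\tau}]\le\tilde\mu[w_{A^*}]+f(y+3y^2)+2|y|\,\big|\tilde\mu[w_{A^*}]-f\big| .
\]
The first term has mean at most $f$, since the extra point of $\mu$ has the largest weight. The second has mean at most $O(f\sigma^2)$, and $f\sigma^2\le b/(t\lambda_*^2)\lesssim\Lambda_t/t$. For the third, \eqref{eq:w2} gives
\[
\sigma^2\mu[w_{A^*}^2]\le\lambda_*^{-2}\min\{1,Hb/t\}\le\lambda_*^{-2}(Hb/t)^{1/3}.
\]
By Cauchy--Schwarz and the $L^2$ bound in Lemma~\ref{lem:sample}(i), its mean is $O(\Lambda_t(Hb)^{1/6}t^{-2/3})$. This is $O(\varepsilon_t)$, because $\Lambda_t^{1/3}(Hb)^{1/6}\lesssim(H/b)^{1/6}\le H^{1/3}$.
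\end{proof}

\subsection{The Calibrated Scale}

Write $\lambda=\lambda^-$. If $\lambda=\hat\theta(1)$, then $\hat A_\lambda\equiv1$ and $W_t=0$. In this subsection we work on the complementary event, and all bounds refer to variables multiplied by its indicator. On this event the constraint defining $\lambda^-$ is tight:
\begin{equation}\label{eq:tight}
\tilde\mu[\hat\pi_\lambda]+\hat\pi_\lambda(0)/|T|=\beta_t .
\end{equation}
Since $\tilde\mu[\hat\pi_\lambda]\le\hat\pi_\lambda(0)$, it follows that $\hat\pi_\lambda(0)\ge\max\{\beta_t/2,\ b-2b/t\}$. Put $\hat H=1/\hat A_\lambda(1)=\hat\theta(1)/\lambda$.

\begin{lemma}\label{lem:scale}
We have $1/\lambda\le4/b$, $\;1/\lambda=O_*(\Lambda_t)$, and $\hat H=O_*(H)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:price}(iii) gives $1/\lambda\le4\hat\mu[\hat\theta]/\beta_t\le4/b$. If $tm^2\ge1$ or $t>n/2$, then~\eqref{eq:mhat} gives $\hat m_t/b=O_*(\Lambda_t)$. Otherwise it gives $\hat m_t=O_*(t^{-1/2})$ and $1/g_t=O_*((t/n)^{1/4})$, so again $\hat m_t/\beta_t=O_*(\Lambda_t)$. This proves the second bound.

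By Lemma~\ref{lem:price}(iv) and Lemma~\ref{lem:sample}(iii), $\hat\theta(1)^2\le1+Y\theta(1)^2$. As $\theta(1)\ge1$, this proves $\hat H=O_*(H)$ on the event $\lambda>\lambda_*/4$. It remains to treat the event on which $\lambda\le\lambda_*/4$ and $\hat H>8H$.

Let $A'=A^*_{1/2}$ and $a'=A'(1)\ge1/(2H)$. For $u\in[a'/2,a']$, the rule $A'$ posts price $1$ and has loss $1$. For these $u$ we also have $\lambda/u\le\hat\theta(1)/2$, so Lemma~\ref{lem:price}(i) gives
\[
1-\hat G(\lambda/u)\ge\frac{3\hat\theta(1)^2}{4t}=\frac{3\lambda^2\hat H^2}{4t}.
\]
For every other $u$, $\hat G(\lambda/u)$ is at most the loss on $\hat\mu$ of the price posted by $A'$. Integrating and using~\eqref{eq:layer},
\[
b-\frac{2b}t\le\hat\pi_\lambda(0)\le\int_0^1\hat G(\lambda/u)\,du\le\hat\mu[\lambda^2w_{A'}+\pi_{A'}]-\frac{3\lambda^2\hat H^2}{16Ht}.
\]
Lemmas~\ref{lem:bench} and~\ref{lem:sample}(i), \eqref{eq:tilt}, \eqref{eq:w2} and the AM--GM inequality give
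\[
\hat\mu[w_{A'}]\le4f+O_*(H/t),\qquad\hat\mu[\pi_{A'}]\le b-\delta/4+O_*(b/t).
\]
Since $4\lambda^2f\le\delta/4$, we conclude that $\hat H^2\le O_*(H^2)+\lambda^{-2}O_*(Hb)$. This is $O_*(H^2)$, because $\lambda\ge b/4$ and $1/b\le H$.
\end{proof}

\begin{lemma}\label{lem:round}
With $\tau$ from Lemma~\ref{lem:tilt}, $W_t\le\tilde\mu[w_{A^*_\tau}]+O_*(\varepsilon_t)$.
\end{lemma}

\begin{proof}
Let $\bar H=\max\{\hat H,2H\}=O_*(H)$. Both $\hat A_\lambda$ and $A^*_\tau$ post price $1$ for $u\le1/\bar H$. Apply~\eqref{eq:layer} and substitute $x=\lambda/u$ to get
\[
\tilde\mu[\lambda^2w_{\hat A_\lambda}+\hat\pi_\lambda]\le\tilde\mu[\lambda^2w_{A^*_\tau}+\pi_{A^*_\tau}]+\lambda\int_\lambda^{\lambda\bar H}\xi(x)\,dx .
\]
By~\eqref{eq:tight} and $\hat\pi_\lambda(0)\le2\lambda$, we have $\tilde\mu[\hat\pi_\lambda]\ge b-4\lambda/t$. Hence
\[
W_t\le\tilde\mu[w_{A^*_\tau}]+\frac{O_*(b/t)}{\lambda^2}+\frac4{\lambda t}+\frac1\lambda\int_0^{\lambda\bar H}\xi(x)\,dx .
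\]
The two middle terms are $O_*(\Lambda_t/t)$ by Lemma~\ref{lem:scale}. For the last term, take $X=H/\Lambda_t$ and note that $1/\lambda\le\bar H/x$ on the range of integration. By Lemmas~\ref{lem:learn} and~\ref{lem:scale}, this term is at most
\[
\frac1\lambda\int_0^X\xi(x)\,dx+\bar H\int_X^\infty\frac{\xi(x)}x\,dx
=O_*\big((\Lambda_tX^{1/3}+HX^{-2/3})\,t^{-2/3}\big)=O_*(\varepsilon_t).\qedhere
\]
\end{proof}

\subsection{Competitive Analysis}

Let $M=nm^2$ and $R=(nqH/b)^{1/3}$. By Lemma~\ref{lem:bench}, $M\ge1/2$, $H\ge1/b$, and $R\asymp(HM/b^2)^{1/3}$. Round $1$ contributes at most $1/b\lesssim R$ to the sum in~\eqref{eq:var}. For $t\ge2$, Lemmas~\ref{lem:tilt} and~\ref{lem:round} give $\E W_t\le f+O(\varepsilon_t)$, and
\[
\sum_t\varepsilon_t\lesssim\frac{H^{1/3}}{b^{2/3}}\sum_{t\le n}\big(m^{2/3}t^{-2/3}+n^{-1/6}t^{-5/6}\big)\lesssim\frac{H^{1/3}}{b^{2/3}}(M^{1/3}+1)\lesssim R .
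\]

It remains to bound the cost of repayment in~\eqref{eq:round}. By~\eqref{eq:mhat},
\[
\|\rho\|_2\lesssim n^{-3/4}\int_0^\infty\frac{s^{-1/4}}{1+sm^2}\,ds\lesssim M^{-3/4}.
\]
For $t>n/2$, Lemma~\ref{lem:round}, \eqref{eq:tilt}, \eqref{eq:w2} and Lemma~\ref{lem:sample}(i) give
\[
\|1+W_t\|_2\lesssim q+\frac1{\lambda_*\sqrt n}+\varepsilon_t\lesssim\frac{m^2}b+\varepsilon_t .
\]
By Cauchy--Schwarz, the total cost of repayment is $O(M^{1/4}/b+R)=O(R)$. We have proved
\begin{equation}\label{eq:total}
\sum_{t=1}^n\E\,w_{A^t}(c_t)\le nf+O(R).
\end{equation}
Finally, $nf-n^2V^*\le f\le\min\{H,2/b\}$, and $q\ge f$, so $nf-n^2V^*\lesssim R$. With~\eqref{eq:var}, this proves~\eqref{eq:master}.

Bound~\eqref{eq:add} follows from $\max\{q,1/b\}\le H$. For~\eqref{eq:mult}, the bound $H\lesssim\sqrt{nq/b}$ gives
\begin{equation}\label{eq:R}
R\lesssim\sqrt{nq/b}=\frac{nq}{\sqrt{Bq}} .
\end{equation}
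Now use $Bq\ge\max\{1,B\}$ and $q/n\asymp V^*+1/n$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{lemma}\label{lem:hard}
There is an absolute integer $J_0$ with the following property. Let $J\ge J_0$ be an integer, and suppose that $J^3/n\le x_0\le1/2$ and $b\le x_0/4$. Put
\[
v=n/J^3,\qquad q_0=x_0/b,\qquad H_0=\sqrt{x_0v}/b .
\]
There is a distribution over populations with $\E q\lesssim q_0$ and $\E H\lesssim H_0$, under which every admissible mechanism has
\[
n^2\,\E[\Var^*(S)-V^*]\gtrsim JH_0=(nq_0H_0/b)^{1/3}.
\]
Here $S$ is the Horvitz--Thompson estimator. For any other unbiased estimator, replace $\Var^*(S)$ by $4\Var^*(S)$.
\end{lemma}

\begin{proof}
Let $h=(1-x_0)/J$ and $x_j=x_0+jh$. Draw the $n$ costs independently, taking the value $x_j$ with probability
\[
r_j=\frac{J^2}{n(1+j/J)^2}\quad(1\le j\le J),\qquad r_0=1-\sum_{j\ge1}r_j\ge1-\frac1v\ge\frac12 .
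\]
Write $F_j=r_0+\dots+r_j$. The virtual costs of this distribution are $\psi_0=x_0$ and
\[
\psi_j=x_j+hF_{j-1}/r_j=x_j+(1-x_0)F_{j-1}v(1+j/J)^2\in[v/4,5v]\qquad(j\ge1).
\]
They satisfy $\psi_{j+1}\ge(1+\frac1{10J})\psi_j$ for all $0\le j<J$, and $\sum_jr_j\psi_j=1$. Put $\vartheta_j=\sqrt{\psi_j}$ and $\bar\vartheta=\sum_jr_j\vartheta_j$. Since $x_0v\ge1$, we have $\sqrt{x_0}/2\le\bar\vartheta\le4\sqrt{x_0}$.

\paragraph{The online mechanism.} Take all data equal to $1$ in the Horvitz--Thompson case. In the general case, take the data independent and uniform on $\{0,1\}$. Let $a_t$ be the probability of a purchase in round $t$, given the cost sequence. We claim that the mean conditional variance, given the cost sequence, is at least $n^{-2}\sum_t(1/a_t-1)$ in the first case and a quarter of this in the second.

The first case follows from Jensen's inequality. In the second case, fix the cost sequence and put $s_t=2z_t-1$. Unbiasedness gives $\E[Ss_t]=1/(2n)$. Flipping a datum that was not bought changes no observation, so $\E[Ss_t(1-I_t)]=0$. The variables $s_tI_t$ are martingale differences with second moments $a_t$. Bessel's inequality therefore gives
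\[
\E(S-1/2)^2\ge\frac1{4n^2}\sum_t\frac1{a_t}.
\]
Subtracting the variance $1/(4n)$ of the population mean proves the claim.

The cost $c_t$ is independent of the history. For a non-increasing rule, $\sum_jr_j\pi_A(x_j)\ge\sum_jr_j\psi_jA(x_j)$. Writing $\psi(x_j)=\psi_j$, budget feasibility thus implies $\sum_t\E[\psi(c_t)a_t]\le B$. By Cauchy--Schwarz, $\sum_t\E[1/a_t]\ge n^2\bar\vartheta^2/B$. Hence, with the extra factor $4$ on the left in the general case,
\begin{equation}\label{eq:onlinelb}
n^2\,\E\Var^*(S)\ge n^2\bar\vartheta^2/B-n .
\end{equation}

\paragraph{The benchmark.} Let $N_j$ count the copies of $x_j$ among the $n$ costs and the extra cost $1$. For $j\ge1$ put
\[
D_j=\vartheta_j^{-1}\Big((\psi_j-x_j)N_j-h\sum_{i<j}N_i\Big).
\]
Apart from a contribution $O(\sqrt v)$ of the extra cost to $D_J$, this is a sum of $n$ independent centered variables. Each is $O(\sqrt v)$ in absolute value and has variance $\asymp1/J$. The sum therefore has second moment $\asymp J^2v$ and fourth moment $O(J^4v^2)$. For large $J_0$, H\"older's inequality gives $\E|D_j|\asymp\|D_j\|_2\asymp J\sqrt v$.

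For a small absolute constant $s>0$, set $y_0=0$ and $y_j=(s/J)\operatorname{sign}D_j$. Define $a(x_j)=(1+y_j)/\vartheta_j$, and extend $a$ to $[0,1]$ by rounding costs up. The gaps between the $\psi_j$ make $a$ non-increasing. Put
\[
X=\sum_j\frac{N_j}{a(x_j)},\qquad Y=\sum_jN_j\pi_a(x_j),\qquad Z=\frac{X+Y}2 .
\]
Let $Z_0$ be the value of $Z$ when all $y_j$ are zero. Each of the $n$ costs contributes to $Z_0$ an independent term of mean $\bar\vartheta$ and second moment $O(1)$. Indeed, $\sum_jr_j\vartheta_j^2=1$, and all payments are at most $\sqrt{x_0}+2/\sqrt v$. Thus $\E Z_0=n\bar\vartheta+O(\sqrt v)$ and $\Var\,Z_0=O(n)$.

Since $Y=\sum_ja(x_j)\big(N_jx_j+h\sum_{i<j}N_i\big)$, we have
\[
2(Z-Z_0)=-\frac sJ\sum_{j\ge1}|D_j|+\sum_{j\ge1}N_j\vartheta_j\frac{y_j^2}{1+y_j}.
\]
The last sum has $L^2$ norm $O(s^2J\sqrt v)$. Choose $s$ small and then $J_0$ large. For an absolute $k_1>0$ we obtain
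\[
0\le\E Z\le n\bar\vartheta-k_1J\sqrt v,\qquad\Var\,Z\lesssim n+J^2v\lesssim n .
\]

Suppose that $N_0\ge n/4$. Then $Y\ge N_0x_0a(x_0)\ge Ba(x_0)$, so $Ba/Y$ is a feasible rule for the benchmark. Hence $(n+1)q\le XY/B\le Z^2/B$. The event $N_0<n/4$ has probability at most $e^{-n/8}$, and we always have $(n+1)q\le(n+1)^2/B$. Therefore
\[
B(n+1)\,\E q\le n^2\bar\vartheta^2-k_1n\bar\vartheta J\sqrt v+O(n).
\]
As $\bar\vartheta\sqrt v\ge1/2$, the last term is absorbed for large $J_0$. This gives $\E q\lesssim q_0$. Combining it with $n^2V^*\le(n+1)q-n$ and~\eqref{eq:onlinelb} gives an expected excess $\gtrsim n\bar\vartheta J\sqrt v/B\asymp JH_0$.

\paragraph{The largest weight.} By Chernoff's bound, $N_j\ge J^2/8$ for all $j\ge1$, except with probability $Je^{-J^2/32}$. In that case Lemma~\ref{lem:price}(iv) gives $\theta(1)^2\lesssim v$. We always have $\theta(1)^2\le n+1\le2J^3v$, so $\E\,\theta(1)^2\lesssim v$. Lemma~\ref{lem:bench} and Cauchy--Schwarz now give $\E H\lesssim\sqrt{vq_0/b}=H_0$.
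\end{proof}

To prove the theorem, let $n\ge2J_0^3$ and $b\le1/8$.

For~\eqref{eq:add}, take $x_0=1/2$ and $J=\lfloor(n/2)^{1/3}\rfloor$. Then $\E[\Var^*(S)-V^*]\gtrsim n^{-5/3}\E H$, so some population satisfies the reverse of~\eqref{eq:add}. Since $(qH/b)^{1/3}\le H$, it also satisfies the reverse of~\eqref{eq:master}.

For~\eqref{eq:mult}, take $J=J_0$ and $x_0=\max\{4b,J_0^3/n\}$. Since $\E[V^*+1/n]\lesssim q_0/n$,
\[
\frac{\E[\Var^*(S)-V^*]}{\E[V^*+1/n]}\gtrsim\frac{JH_0}{nq_0}=\frac1{\sqrt{J_0nx_0}}\asymp\min\{1,B^{-1/2}\}.
\]
Again some population attains this ratio. The argument for general estimators is identical. \qed

\section{Proof of Theorem~\ref{thm:CI}}\label{app:CI}

\paragraph{The interval.} Put $r=(n/b^2)^{1/3}\ge1$ and $\mathcal D=\{t:1/A^t(c_t)>r\}$, and define
\[
S'=\frac1n\sum_{t\notin\mathcal D}\frac{z_tI_t}{A^t(c_t)},\qquad\Sigma=\sum_tw_{A^t}(c_t),\qquad\varrho=\frac{\alpha\sqrt\Sigma+\alpha^2r/3}n .
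\]
Output $[S'-\varrho,\ S'+\varrho+|\mathcal D|/n]\cap[0,1]$.

Fix the arrival sequence. Then $\mathcal D$ and $\Sigma$ are fixed. The variables $z_tI_t/A^t(c_t)-z_t$ for $t\notin\mathcal D$ are independent, centered and bounded by $r$, with total variance at most $\Sigma$. By Bernstein's inequality, their sum exceeds $n\varrho$ in absolute value with probability at most $2e^{-\alpha^2/2}\le1-\gamma$. The omitted data add between $0$ and $|\mathcal D|/n$ to the mean. This proves coverage.

\paragraph{Expected length.} We may assume $B\ge1$, since the length is at most $1$. For $t\ge2$, Lemma~\ref{lem:scale} gives $1/A^t(c_t)\le2\max\{1,4\hat\theta(c_t)/b\}$. Given the earlier odd rounds, $c_t$ is uniform on at least $n/2$ holders. Hence $\E\,\hat\theta(c_t)^2\le3\,\E\,\mu[\hat\theta^2]$. The sets $\{\hat\theta>x\}$ have the form $\{c>p\}$, so Lemma~\ref{lem:sample}(iii) gives $\mu[\hat\theta^2]\le Y\hat\mu[\hat\theta^2]=Y$. Thus $\E[A^t(c_t)^{-2}]\lesssim b^{-2}$ in every round, and
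\[
\E|\mathcal D|/n\lesssim(br)^{-2}=B^{-2/3}=r/n .
\]
By~\eqref{eq:total} and~\eqref{eq:R}, $\E\sqrt\Sigma\le\sqrt{nq}+O(b^{-1/2})$. Using $q\le2/b$ and $1/(n\sqrt b)\le1/B$, the expected length is at most
\[
2\alpha\sqrt{q/(n+1)}+O\big((1+\alpha^2)B^{-2/3}\big).
\]

\paragraph{Comparison with $L^*$.} Let $(A,U)$ be feasible for $L^*$, and let $\eta\in(0,1)$. The rule $A'=(1-\eta)(1-U)A+\eta b'$ is feasible for the unbiased benchmark. By Cauchy--Schwarz,
\[
\frac1{A'}=\frac{((1-U)+U)^2}{A'}\le\frac{1-U}{(1-\eta)A}+\frac U{\eta b'} .
\]
Integrating and optimizing over $\eta$ gives $\sqrt q\le\sqrt{\mu[(1-U)/A]}+\sqrt{\mu[U]/b'}$. Since $(n+1)b'=B$ and $2\alpha\sqrt{\mu[U]/B}\le\mu[U]+\alpha^2/B$, we conclude that
\[
2\alpha\sqrt{q/(n+1)}\le L^*+\alpha^2/B .
\]
Together with the bound on the expected length, this proves the theorem. \qed

\end{document}
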